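\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof for the Westervelt equation]{A short proof of optimal regularity and exponential stability for the Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Westervelt equation, optimal regularity, method of continuity, exponential stability}

\begin{abstract}
Meyer and Wilke showed that the Dirichlet problem for the Westervelt equation with small initial data has a unique global solution of optimal $L_p$-regularity, which decays exponentially. We give a short proof of this result. Up to terms of lower order, the linearized operator is the product of the heat operator and an ordinary differential operator. These terms are controlled by finitely many damped oscillators, so that the method of continuity applies directly on the half-line. No spectral theory in $L_p$ is needed, and the only parabolic equation about which a result is quoted is the heat equation.
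\end{abstract}

\maketitle

\section{Introduction and Notations}

The purpose of this note is to simplify the $L_p$-theory of the Westervelt equation, a model for sound waves of high intensity in a viscous fluid. Its unknown is the deviation $u(t,x)$ of the pressure from an ambient value. The positive constants $c$, $b$ and $k$ measure the speed of sound, its diffusivity and the strength of the nonlinearity. For a bounded domain $\Omega\subset\bbR^n$ of class $C^2$ and an interval $J=(0,T)$ with $0<T\le\infty$, we look for real-valued solutions of
\begin{align}\label{eq:W}
  \left\{\begin{aligned}
    u_{tt}-c^2\Delta u-b\Delta u_t&=k(u^2)_{tt}&&\quad\text{in }J\times\Omega,\\
    u&=0&&\quad\text{on }J\times\del\Omega,\\
    (u(0),u_t(0))&=(u_0,u_1)&&\quad\text{in }\Omega.
  \end{aligned}\right.
\end{align}
The initial data are taken from the spaces
\begin{align*}
  D&:=\{v\in W^2_p(\Omega):v|_{\del\Omega}=0\},\\
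  Y&:=\begin{cases}W^{2-2/p}_p(\Omega)&\text{if }p<3/2,\\
  \{v\in W^{2-2/p}_p(\Omega):v|_{\del\Omega}=0\}&\text{if }p>3/2.\end{cases}
\end{align*}
Let $\lambda_1>0$ be the first Dirichlet eigenvalue of $-\Delta$ in $L_2(\Omega)$ and put $\omega_0:=\min\{b\lambda_1/2,\,c^2/b\}$.

\begin{thm}\label{thm:main}
Let $n\in\bbN$, $p>\max\{1,n/2\}$, $p\neq3/2$, and fix $\omega\in[0,\omega_0)$. There is $\rho>0$ with the following property. If $(u_0,u_1)\in D\times Y$ and
\[
  \|u_0\|_{W^2_p}+\|u_1\|_{W^{2-2/p}_p}<\rho,
\]
then for each $T\in(0,\infty]$ problem \eqref{eq:W} has exactly one solution
\begin{align}\label{eq:class}
  u\in W^2_p(0,T;L_p(\Omega))\cap W^1_p(0,T;W^2_p(\Omega)).
\end{align}
The map $(u_0,u_1)\mapsto u$ is a local isomorphism. More precisely, it is analytic, and it is a bi-Lipschitz bijection from this ball of data onto a relatively open subset of the set of all solutions of class \eqref{eq:class}.
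\end{thm}

\begin{thm}\label{thm:decay}
In the situation of Theorem \ref{thm:main} with $T=\infty$, there is a constant $C$, independent of the data, such that
\[
  \|u(t)\|_{W^2_p}+\|u_t(t)\|_{W^{2-2/p}_p}\le Ce^{-\omega t}\bigl(\|u_0\|_{W^2_p}+\|u_1\|_{W^{2-2/p}_p}\bigr),\quad t\ge0.
\]
Furthermore, for all integers $j\ge0$ and all $\delta>0$ we have
\begin{gather*}
  e^{\omega t}\del_t^ju\in W^2_p(\delta,\infty;L_p(\Omega))\cap W^1_p(\delta,\infty;W^2_p(\Omega)),\\
  \lim_{t\to\infty}e^{\omega t}\bigl(\|\del_t^ju(t)\|_{W^2_p}+\|\del_t^{j+1}u(t)\|_{W^{2-2/p}_p}\bigr)=0.
\end{gather*}
\end{thm}

These statements contain Theorems 1.1 and 1.2 of Meyer and Wilke \cite{MW11}, which cover $p>\max\{n/2,n/4+1\}$ and $j\le1$ and which extended the $L_2$-theory of Kaltenbacher and Lasiecka \cite{KL09}. The larger ranges of $p$ and $j$ are due to Meyer and Wilke as well, see their paper \cite{MW13} on Kuznetsov's equation. Our contribution is the proof.

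The main difficulty is maximal regularity for the linearized equation on the whole half-line. In \cite{MW11} it is obtained by passing to a first order system, applying a perturbation theorem to a shifted operator matrix, computing the resolvent and the spectral bound of this matrix in the $L_p$-setting, and removing the shift by a theorem of Dore \cite{Dor93}. The paper \cite{MW13} shortens the nonlinear part of the argument, but quotes this linear result from \cite{MW11}. On bounded intervals, where lower order terms are harmless, reductions to a first order equation can be found in Batty, Chill and Srivastava \cite{BCS08} and in Wilke \cite[Lemma 2.2]{Wil23}.

We replace these steps by one observation. The linearized operator differs from the product $(\del_t-b\Delta)(\del_t+c^2/b)$ by a term without spatial derivatives. This term need not be small, but by compactness it is small \emph{up to finitely many Fourier coefficients} of $u$, and each coefficient solves the equation of a damped oscillator. This gives an a priori estimate on the half-line. The estimate persists along the segment joining the two operators, so the invertibility of the product carries over.

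The individual tools are known. Lemma \ref{lem:modes} is a variant of the inequalities of Friedrichs and Ehrling. The substitution $z=u_t+\kappa u$ is familiar for strongly damped waves; see Boudjeriou and Winkler \cite{BW26} for a recent use in acoustics. From \cite{MW13} we take the treatment of \eqref{eq:W} as a quadratic equation and the use of Angenent's parameter trick \cite{Ang90}. The inverse function theorem gives uniqueness only among small solutions. To obtain it in the whole class \eqref{eq:class}, we test a time-integrated equation, as in Ole\u{\i}nik's uniqueness proof for the porous medium equation (see \cite[Chapter 5]{Vaz07}).

Section 2 treats the linear problem. Theorem \ref{thm:main} is proved in Section 3 and Theorem \ref{thm:decay} in Section 4.

\subsection{Notations}
Throughout, $p$ is as in Theorem \ref{thm:main}, $X:=L_p(\Omega)$ and $(v|w):=\int_\Omega v\cdot w\,dx$. For an interval $J$ we set
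\begin{gather*}
  \bbF(J):=L_p(J;X),\qquad \bbH(J):=W^1_p(J;X)\cap L_p(J;D),\\
  \bbE(J):=W^2_p(J;X)\cap W^1_p(J;D),
\end{gather*}
and we omit $J$ if $J=\bbR_+=(0,\infty)$. Thus $\bbE(J)$ consists of the functions of class \eqref{eq:class} which vanish on $\del\Omega$. We write $\tr u:=(u(0),u_t(0))$. The space $e^{-\omega}\bbE$ consists of all $u$ with $e^{\omega t}u\in\bbE$ and has the norm $\|e^{\omega t}u\|_{\bbE}$; other weighted spaces are defined in the same way.

Since $p>n/2$, the embedding $D\hookrightarrow C(\overline\Omega)$ is compact. Since $1/p<1/2+1/n$, Sobolev's theorem also gives $D\hookrightarrow H^1_0(\Omega)\hookrightarrow L_{p'}(\Omega)$, where $p'=p/(p-1)$. By density of test functions in $H^1_0(\Omega)$, it follows that
\begin{align}\label{eq:green}
  (-\Delta v|\psi)=(\nabla v|\nabla\psi),\quad v\in D,\ \psi\in H^1_0(\Omega).
\end{align}
We fix an orthonormal basis $(\varphi_j)_{j\ge1}$ of $L_2(\Omega)$ consisting of Dirichlet eigenfunctions $\varphi_j\in H^1_0(\Omega)$, with eigenvalues $\lambda_j\ge\lambda_1$. By \eqref{eq:green} we have $(-\Delta v|\varphi_j)=\lambda_j(v|\varphi_j)$ for $v\in D$.

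\section{Maximal $L_p$-regularity for the linear problem}

Our starting point is the classical $L_p$-theory of the heat equation. We refer to \cite[Section IV.9]{LSU68} and \cite{DHP03,PS16}, and to \cite[Theorem III.4.10.2]{Ama95} for the embedding.

\begin{thm}\label{thm:heat}
For every interval $J$ we have $\bbH(J)\hookrightarrow BUC(\overline J;Y)$, and
\[
  z\mapsto(z_t-b\Delta z,\,z(0))
\]
is an isomorphism from $\bbH$ onto $\bbF\times Y$.
\end{thm}

If $u\in\bbE(J)$, then $u\in W^1_p(J;D)$ and $u_t\in\bbH(J)$. Hence $\tr:\bbE(J)\to D\times Y$ is bounded for $J=(0,T)$, and
\begin{align}\label{eq:trace}
  \|u(t)\|_D+\|u_t(t)\|_Y\le C\|u\|_{\bbE(t,\infty)},
\end{align}
where $C$ does not depend on $t$, by translation invariance.

The next lemma will reduce lower order terms to finitely many Fourier coefficients.

\begin{lem}\label{lem:modes}
For each $\eps>0$ there is $N\in\bbN$ such that
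\[
  \|v\|_X\le\eps\|v\|_D+N\sum_{j=1}^N|(v|\varphi_j)|,\quad v\in D.
\]
\end{lem}

\begin{proof}
Otherwise, for every $N$ there is $v_N\in D$ with $\|v_N\|_X=1$, $\|v_N\|_D\le1/\eps$ and $|(v_N|\varphi_j)|\le1/N$ for $j\le N$. A subsequence converges in $C(\overline\Omega)$. Its limit has norm one in $X$ and is orthogonal to every $\varphi_j$, which is impossible.
\end{proof}

To include exponential weights, we consider a family of operators.

\begin{thm}\label{thm:lin}
Let $\kappa>0$ and let $\alpha,\beta\in\bbR$ satisfy
\begin{align}\label{eq:cond}
  \alpha+b\lambda_1>0,\qquad\beta+b\kappa\lambda_1>0.
\end{align}
Put $P:=\del_t^2+\alpha\del_t+\beta-b\Delta(\del_t+\kappa)$. Then $(P,\tr):\bbE\to\bbF\times D\times Y$ is an isomorphism.
\end{thm}

\begin{proof}
\textbf{Step 1:} For $(\alpha,\beta)=(\kappa,0)$ the operator is
\[
  P_0:=(\del_t-b\Delta)(\del_t+\kappa).
\]
The map $u\mapsto(z,u_0):=(u_t+\kappa u,\,u(0))$ is an isomorphism from $\bbE$ onto $\bbH\times D$. Indeed, its inverse is given by
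\[
  u(t)=e^{-\kappa t}u_0+\int_0^te^{-\kappa(t-s)}z(s)\,ds,
\]
where $u\in L_p(\bbR_+;D)$ by Young's inequality, and then $u_t=z-\kappa u\in L_p(\bbR_+;D)$ and $u_{tt}=z_t-\kappa u_t\in\bbF$. In the new variables, the problem $P_0u=f$, $\tr u=(u_0,u_1)$ reads
\[
  z_t-b\Delta z=f,\qquad z(0)=u_1+\kappa u_0\in Y.
\]
So $(P_0,\tr)$ is an isomorphism by Theorem \ref{thm:heat}.

\noindent\textbf{Step 2:} Assuming \eqref{eq:cond}, we prove the a priori estimate
\begin{align}\label{eq:apriori}
  \|u\|_{\bbE}\le CR,\qquad R:=\|Pu\|_{\bbF}+\|\tr u\|_{D\times Y},\quad u\in\bbE.
\end{align}
The function $y_j(t):=(u(t)|\varphi_j)$ solves
\[
  y_j''+(\alpha+b\lambda_j)y_j'+(\beta+b\kappa\lambda_j)y_j=(Pu|\varphi_j).
\]
Both coefficients are positive, so both characteristic roots have negative real part. Since $\varphi_j\in L_{p'}(\Omega)$, variation of constants and Young's inequality give $\|y_j\|_{W^1_p(\bbR_+)}\le C_jR$. The dependence of $C_j$ on $j$ will not matter.

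Now we use Step 1 with $P_0u=Pu-(\alpha-\kappa)u_t-\beta u$, and then apply Lemma \ref{lem:modes} to $u(t)$ and $u_t(t)$. With a constant $M$ independent of $\eps$, this yields
\[
  \|u\|_{\bbE}\le M\bigl(R+\|u\|_{W^1_p(\bbR_+;X)}\bigr)
  \le M\Bigl(R+\eps\|u\|_{\bbE}+N\sum_{j=1}^NC_jR\Bigr).
\]
The choice $\eps=1/(2M)$ proves \eqref{eq:apriori}.

\noindent\textbf{Step 3:} The pairs $(\alpha,\beta)$ satisfying \eqref{eq:cond} form a convex set which contains $(\kappa,0)$. Hence Step 2 applies to $P_\theta:=(1-\theta)P_0+\theta P$ for every $\theta\in[0,1]$. In other words, the function
\[
  \theta\mapsto\inf\{\|(P_\theta u,\tr u)\|_{\bbF\times D\times Y}:\|u\|_{\bbE}=1\}
\]
is positive on $[0,1]$. It is Lipschitz continuous, so the operators $(P_\theta,\tr)$ are uniformly bounded below. By the method of continuity \cite[Theorem 5.2]{GT01}, either all of them are onto or none is. Step 1 shows that all of them are.
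\end{proof}

\begin{cor}\label{cor:lin}
Let $L:=\del_t^2-c^2\Delta-b\Delta\del_t$ and $\omega\in[0,\omega_0)$. Then
\[
  (L,\tr):e^{-\omega}\bbE\to e^{-\omega}\bbF\times D\times Y
\]
is an isomorphism.
\end{cor}

\begin{proof}
We have $e^{\omega t}Lu=P(e^{\omega t}u)$ with $\alpha=-2\omega$, $\beta=\omega^2$ and $\kappa=c^2/b-\omega$. The hypotheses of Theorem \ref{thm:lin} hold because $\omega<\omega_0$. Finally, the map $(u_0,u_1)\mapsto(u_0,u_1+\omega u_0)$, which takes $\tr u$ to $\tr(e^{\omega t}u)$, is an automorphism of $D\times Y$.
\end{proof}

\section{Global well-posedness of the nonlinear problem}

We deduce Theorem \ref{thm:main} from its weighted version. Here $\bbB_\rho$ denotes the open ball of radius $\rho$ around $0$ in $D\times Y$.

\begin{thm}\label{thm:nonlin}
Let $\omega\in[0,\omega_0)$. There are $\rho>0$ and an analytic Lipschitz map $S:\bbB_\rho\to e^{-\omega}\bbE$ with $S(0)=0$ such that, for every $J=(0,T)$ with $T\le\infty$, the restriction of $S(u_0,u_1)$ to $J$ is the only solution of \eqref{eq:W} in $\bbE(J)$.
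\end{thm}

\begin{proof}
\textbf{Step 1: The nonlinearity.} Multiplication $D\times X\to X$ is bounded, and $W^1_p$-functions of time are bounded. By the product rule, multiplication is therefore bounded as a map
\[
  W^1_p(J;D)\times W^1_p(J;X)\to W^1_p(J;X).
\]
Applying this to $uv$ and to both terms of $(uv)_t=uv_t+vu_t$, we obtain
\begin{align}\label{eq:prod}
  \|uv\|_{W^2_p(J;X)}\le C\|u\|_{\bbE(J)}\|v\|_{\bbE(J)}.
\end{align}
Since $e^{\omega t}uv=(e^{\omega t}u)v$ and $e^{-\omega}\bbE\hookrightarrow\bbE$, it follows that $(u,v)\mapsto(uv)_{tt}$ is a bounded bilinear map from $e^{-\omega}\bbE\times e^{-\omega}\bbE$ to $e^{-\omega}\bbF$.

\noindent\textbf{Step 2: Existence.} By Step 1,
\[
  \Phi:e^{-\omega}\bbE\to e^{-\omega}\bbF\times D\times Y,\qquad\Phi(u):=\bigl(Lu-k(u^2)_{tt},\,\tr u\bigr),
\]
is a continuous polynomial. We have $\Phi(0)=0$, and $\Phi'(0)=(L,\tr)$ is invertible by Corollary \ref{cor:lin}. By the inverse function theorem \cite[\S15]{Dei85}, $\Phi$ is an analytic diffeomorphism from a neighborhood $U$ of $0$ onto a ball of some radius $\rho$ around $0$. After decreasing $\rho$, the derivative of $\Phi^{-1}$ is bounded on this ball and, by \eqref{eq:trace},
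\begin{align}\label{eq:small}
  |u|\le1/(8k)\ \text{ on }[0,\infty)\times\overline\Omega\quad\text{for all }u\in U.
\end{align}
Then $S(u_0,u_1):=\Phi^{-1}(0,u_0,u_1)$ is analytic and Lipschitz on $\bbB_\rho$, vanishes at $0$, and solves \eqref{eq:W}.

\noindent\textbf{Step 3: Uniqueness.} Let $u=S(u_0,u_1)$ and let $\tilde u\in\bbE(J)$ be any solution with the same data. Put
\begin{gather*}
  w:=u-\tilde u,\qquad a:=1-k(u+\tilde u),\\
  W(t):=\int_0^tw\,ds,\qquad Z(t):=\int_0^t(bw+c^2W)\,ds.
\end{gather*}
By \eqref{eq:prod}, the function $aw=(u-ku^2)-(\tilde u-k\tilde u^2)$ belongs to $W^2_p(J;X)$. It vanishes at $t=0$ together with its first time derivative, and $(aw)_{tt}=\Delta(bw_t+c^2w)$. Integrating twice, we find $aw=\Delta Z$. Since $Z\in C^1([0,T);D)$, we may test with $Z_t$, and \eqref{eq:green} gives
\begin{align}\label{eq:test}
  (aw\,|\,bw+c^2W)=-\frac12\frac{d}{dt}\|\nabla Z\|_{L_2}^2.
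\end{align}
Let $t_0:=\sup\{t\in[0,T):w=0\text{ on }[0,t]\}$ and suppose that $t_0<T$. Then $W(t_0)=Z(t_0)=0$ and $a(t_0)=1-2ku(t_0)$. By \eqref{eq:small} and continuity, we have $1/2\le a\le3/2$ on $Q:=(t_0,t_0+\delta)\times\Omega$ for all small $\delta>0$. Integration of \eqref{eq:test} over $(t_0,t_0+\delta)$ now yields
\[
  \frac b2\|w\|_{L_2(Q)}^2\le\frac{3c^2}2\|w\|_{L_2(Q)}\|W\|_{L_2(Q)}\le\frac{3c^2\delta}2\|w\|_{L_2(Q)}^2.
\]
For $\delta<b/(3c^2)$ this forces $w=0$ on $Q$, contrary to the definition of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Restriction to $J$ is a bounded linear map $e^{-\omega}\bbE\to\bbE(J)$, so the solution map is analytic and Lipschitz. By uniqueness, its image consists of exactly those solutions $u\in\bbE(J)$ for which $\tr u\in\bbB_\rho$, and its inverse is the restriction of $\tr$. As $\tr$ is bounded and linear, the image is relatively open and the inverse is Lipschitz.
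\end{proof}

\section{Exponential Stability}

It remains to prove Theorem \ref{thm:decay}. Let $u=S(u_0,u_1)$. Since $S$ is Lipschitz and $S(0)=0$, we have $\|e^{\omega t}u\|_{\bbE}\le C\|(u_0,u_1)\|_{D\times Y}$. The first assertion follows by applying \eqref{eq:trace} to $e^{\omega t}u$.

For the higher derivatives we rescale time. For $\sigma>0$ and $v\in e^{-\omega}\bbE$, put
\[
  \Psi(\sigma,v):=\bigl(v_{tt}-\sigma^2c^2\Delta v-\sigma b\Delta v_t-k(v^2)_{tt},\ v(0),\ \sigma^{-1}v_t(0)\bigr).
\]
This is a smooth map into $e^{-\omega}\bbF\times D\times Y$ with $\Psi(1,\cdot)=\Phi$, and $\Phi'(u)$ is invertible because $u\in U$. The implicit function theorem provides a smooth curve $\sigma\mapsto v_\sigma\in e^{-\omega}\bbE$, defined near $\sigma=1$, such that $\Psi(\sigma,v_\sigma)=(0,u_0,u_1)$. The function $t\mapsto v_\sigma(t/\sigma)$ then belongs to $\bbE$ and solves \eqref{eq:W}. By uniqueness,
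\[
  v_\sigma(t)=u(\sigma t),\quad t\ge0.
\]
Evaluation at a fixed time is a bounded linear map $e^{-\omega}\bbE\to D$. Hence $u\in C^\infty((0,\infty);D)$ and
\[
  t^j\del_t^ju=\del_\sigma^jv_\sigma\big|_{\sigma=1}\in e^{-\omega}\bbE,\quad j\ge0.
\]
On $(\delta,\infty)$ the function $t^{-j}$ and its derivatives are bounded, so $g:=e^{\omega t}\del_t^ju$ belongs to $\bbE(\delta,\infty)$. In particular, $\|g\|_{\bbE(t,\infty)}\to0$ as $t\to\infty$. By \eqref{eq:trace} we conclude that $g(t)\to0$ in $D$ and that
\[
  e^{\omega t}\del_t^{j+1}u(t)=g_t(t)-\omega g(t)\to0\quad\text{in }Y.
\]
This completes the proof of Theorem \ref{thm:decay}.\qed

\end{document}
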